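\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,float,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\SX}{\mathbb S}
\newcommand{\BX}{\mathbb B}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A Structured Comparison-based Algorithm for\\ Non-smooth Non-convex Optimization}
\author{Claude}
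\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comparison-based methods minimize a function by asking only which of two points is better. They are often applied to objectives that are neither smooth nor convex. For a Lipschitz objective on $\R^d$, a $(\delta,\eps)$-Goldstein stationary point can be computed from $\bigO(d\delta^{-1}\eps^{-3})$ function values. The existing guarantees for comparisons recover the size of function differences from noise in the answers, and they do not cover the basic oracle that returns the correct sign. We settle this case. We introduce O-RD, an algorithm that finds a $(\delta,\eps)$-Goldstein stationary point with $\bigO(d\delta^{-1}\eps^{-3})$ exact comparisons. To our knowledge this is the first polynomial bound for the problem, and it equals the bound for function values, with no logarithmic loss. The method applies orthogonal finite differences to the \emph{rank} of the objective with respect to a random pivot. Its analysis rests on a new smoothing lemma, which turns ordinal information into a quantitative decrease. The same algorithm handles noisy comparisons with an unknown concave link. At low temperature it reduces the dimension dependence of the previous bound, which needs a known link, from $d^2$ to $d$.
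\end{abstract}

\section{Introduction}
In many black-box problems two candidate solutions can be compared, but neither can be given a meaningful score. This happens, for instance, when the feedback is a human preference \cite{jamieson,tang}. Several popular derivative-free methods also discard the values by design and keep only their order. Examples are direct search \cite{audet} and evolution strategies \cite{hansen,ollivier}.

The complexity theory of these methods mostly concerns smooth objectives \cite{jamieson,bergou,saha,tang,wang,richtarik}. In that case, comparing two nearby points reveals the sign of a directional derivative, and a short step against the gradient gives a predictable decrease. For a function that is only Lipschitz continuous, neither fact holds at any scale known in advance.

For such functions the standard target is a $(\delta,\eps)$-Goldstein stationary point \cite{goldstein,zhang}. Let $L$ be the Lipschitz constant and let $\Delta$ bound the initial gap. Kornowski and Shamir \cite{ks} showed that $\bigO(dL^2\Delta\delta^{-1}\eps^{-3})$ function values suffice. The problem with comparisons was first studied by Chayti, El Bakkali and Saadi \cite{chayti}. In their model the probability of each answer is a known, invertible function of the difference of the two values. They estimate that difference from repeated queries and obtain a bound quadratic in $d$. As they point out, noiseless sign feedback admits no such inversion. The following question is therefore left open.
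\begin{quote}
\emph{Can Goldstein stationary points of a Lipschitz function be found with polynomially many exact comparisons? Can this be done at the rate known for function values?}
\end{quote}
We answer both parts in the affirmative.

Our starting point is the structured finite-difference method O-ZD of Rando, Molinari, Villa and Rosasco \cite{rando}. They show that finite differences along a random orthogonal frame are unbiased for the gradient of a ball average, and they control the second moment through orthogonality and concentration on the sphere. The unbiasedness requires no differentiability of the function being averaged. We can thus apply it to the outcome of a comparison with a random \emph{pivot}.

This estimates the gradient of a smoothed rank. The rank is an unknown increasing transformation of the objective, and it changes at every iteration, so the usual telescoping arguments are not available. Our main step is to spread the pivot and the probes along the candidate step, with two different densities. An integration by parts and a collision estimate then give a dichotomy. Either a trial step has a sizeable expected gain in the \emph{actual} objective, or the estimator pushes the candidate direction towards the Goldstein descent direction.

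Section~\ref{sec:setting} describes the oracles, the algorithm and the related literature. The complexity bounds are stated and discussed in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} concludes. The appendices contain all proofs and a discussion of limitations.

\section{Problem Setting \& Algorithm}\label{sec:setting}
We write $\BX^d$ and $\SX^{d-1}$ for the closed Euclidean unit ball and the unit sphere of $\R^d$, and $t_+=\max\{t,0\}$. The only hypothesis on the objective is the following.

\begin{assumption}[Lipschitz objective]\label{asm:lip}
The function $f:\R^d\to\R$ is $L$-Lipschitz continuous, and the initial point satisfies $f(x_0)-\inf f\le\Delta$.
\end{assumption}

\begin{definition}[Goldstein stationarity \cite{goldstein,zhang}]
Let $\partial f$ be the Clarke subdifferential \cite{clarke}. For $\delta>0$, set
\[
\partial_\delta f(x):=\conv\bigcup_{\|y-x\|\le\delta}\partial f(y),\qquad r_\delta(x):=\min\{\|\xi\|:\xi\in\partial_\delta f(x)\}.
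\]
The point $x$ is $(\delta,\eps)$-Goldstein stationary if $r_\delta(x)\le\eps$.
\end{definition}

As in \cite{ks,chayti}, we look for a random point $\hat x$ with $\E[r_\delta(\hat x)]\le\eps$. The algorithm may only submit pairs $(x,y)$ and receive one bit $c(x,y)\in\{-1,1\}$ per pair. We study two models for this bit.

\begin{assumption}[Exact comparisons with resolution $\nu\ge0$]\label{asm:exact}
If $|f(x)-f(y)|>\nu$, then $c(x,y)=\sign(f(x)-f(y))$. Otherwise the answer is arbitrary and may depend on the past.
\end{assumption}
The case $\nu=0$ is the usual comparison oracle, with any rule for ties.

\begin{assumption}[Noisy comparisons]\label{asm:link}
Conditionally on the query and on the past, the answer has mean $\varphi(f(x)-f(y))$. The link $\varphi:\R\to[-1,1]$ is odd, non-decreasing, and concave on $[0,\infty)$. It is not known to the algorithm.
\end{assumption}
The link may jump at the origin. Examples are $\varphi=\sign$, the link $(1-2p)\sign$ of answers flipped with probability $p<1/2$, and the Bradley--Terry link $\tanh(t/(2\tau))$ with temperature $\tau$. The probit and cauchit links also qualify.

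For $h>0$ and a continuous function $F$, let $F_h(x):=\E[F(x+hu)]$, where $u$ is uniform on $\BX^d$. Value-based methods estimate $\nabla f_h$, which exact comparisons cannot do. Indeed, for every smooth strictly increasing $\chi$, the functions $f$ and $\chi\circ f$ order all pairs in the same way. Yet $\nabla(\chi\circ f)_h(x)=\E[\chi'(f(x+hu))\nabla f(x+hu)]$, and in general even the direction of this vector depends on $\chi$.

We use a different surrogate. Fix a step length $\alpha>0$, a radius $h>0$ and a number of directions $\ell\in\{1,\dots,d\}$. Draw independently
\begin{itemize}
\item $s$ uniform on $[0,1]$, and $s'$ with density $2(1-s')$ on $[0,1]$;
\item $u$ and $u'$ uniform on $\BX^d$;
\item $G$ from the normalized Haar measure on the orthogonal group $O(d)$.
\end{itemize}
Given a point $x\in\R^d$ and a candidate direction $v\in\BX^d$, define the pivot $y$, the center $z$ and the surrogate $g$ by
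\begin{equation}\label{eq:g}
y:=x-\alpha sv+hu,\qquad z:=x-\alpha s'v,\qquad
g(x,v):=\frac{\sqrt d}{\ell}\sum_{i=1}^{\ell}c(z+hGe_i,\,y)\,Ge_i .
\end{equation}
Here $(e_i)$ is the canonical basis. Up to scaling, $g$ is the one-point estimator of \cite[Remark 1]{rando} applied to $c(\cdot,y)$. The directions are orthonormal, so whatever the answers,
\begin{equation}\label{eq:norm}
\|g(x,v)\|^2=d/\ell .
\end{equation}
The analysis also uses the unobserved \emph{trial gain} and its expected positive part,
\begin{equation}\label{eq:D}
D(x,v):=f(x+hu')-f(x-\alpha sv+hu),\qquad P(x,v):=\E[D(x,v)_+].
\end{equation}

\begin{algorithm}[H]
\caption{O-RD: Orthogonal Rank Descent}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $x_0\in\R^d$, $\delta>0$, $\theta\in(0,1]$, positive integers $K,M,N,n$ and $\ell\le d$
\STATE $\alpha=\delta/(4M)$, \quad $h=\theta\alpha\sqrt d$, \quad $\eta=\sqrt{\ell/(dMN)}$
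\FOR{$k=0,\dots,K-1$}
  \STATE $x\leftarrow x_k$, \quad $v_1\leftarrow0$
  \FOR{$j=1,\dots,M$}
    \FOR{$m=(j-1)N+1,\dots,jN$}
      \STATE compute $g_m=g(x,v_m)$ from \eqref{eq:g} with fresh samples
      \STATE $v_{m+1}\leftarrow$ projection of $v_m+\eta g_m$ onto $\BX^d$
    \ENDFOR
    \STATE pick $\bar v$ uniformly among $v_{(j-1)N+1},\dots,v_{jN}$, and draw fresh $s,u,u'$
    \STATE query the pair $(x+hu',\;x-\alpha s\bar v+hu)$ exactly $n$ times
    \STATE if the sum of the $n$ answers is positive, set $x\leftarrow x-\alpha s\bar v$
  \ENDFOR
  \STATE $x_{k+1}=x$
\ENDFOR
\STATE \textbf{Output:} $\hat x=x_I$, with $I$ uniform on $\{0,\dots,K-1\}$
\end{algorithmic}
\end{algorithm}

We call each pass of the outer loop an \emph{epoch}. An epoch contains $M$ trial steps, each preceded by $N$ updates of the direction. In total the algorithm makes $KM(N\ell+n)$ comparisons, in $KM(N+1)$ sequential batches. The parameter $\theta$ is the ratio between $h/\sqrt d$, the typical size of a coordinate of $hu$, and the step length. It will be of order $\eps/L$.

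The next lemma is the main technical contribution. It is proved in Appendix~\ref{app:smoothing}.

\begin{lemma}[Ordinal Smoothing Lemma]\label{lem:main}
Let Assumptions~\ref{asm:lip} and~\ref{asm:link} hold. Let $x\in\R^d$, $v\in\BX^d$, $\alpha,\theta>0$ and $h=\theta\alpha\sqrt d$. Suppose that $w\in\SX^{d-1}$, $r>0$ and $R>\alpha+h$ satisfy
\begin{equation}\label{eq:margin}
(\forall\xi\in\partial_Rf(x))\qquad\ip{\xi}{w}\ge r .
\end{equation}
Write $g=g(x,v)$ and $D=D(x,v)$. Then:
\begin{itemize}
\item[(i)] $\ip{\E[g]}{v}=2\theta\,\E[\varphi(D)]$.
\item[(ii)] For every $b>0$, $\displaystyle\ \ip{\E[g]}{w}\ge\theta\varphi(b)\,\frac{\alpha r}{8b}\;\PP(|D|<b)^4$.
\item[(iii)] For $b=\alpha r/216$, $\displaystyle\ \ip{\E[g]}{w-v}\ge\theta\varphi(b)\Big(1-\frac{4P(x,v)}{b}\Big)$.
\end{itemize}
\end{lemma}

\begin{remark}
A vector $w$ as in \eqref{eq:margin} exists as soon as $r_R(x)\ge r$. The lemma covers both ways in which the step $-\alpha v$ can fail. If it tends to go uphill, then $\E[g]$ is negatively correlated with $v$, by (i). If it hardly changes $f$, then many sampled values fall in a short interval. The rank is steep on that interval, so $\E[g]$ is strongly correlated with $w$, by (ii). In both cases the update brings $v$ closer to $w$ on average. This cannot go on indefinitely, and (iii) then forces $P(x,v)$ to be at least of order $\alpha r$ on average. The algorithm never learns the size of this gain, and it does not need to.
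\end{remark}

\subsection{Related Work}
\paragraph*{Gradients and function values.}
With gradients, $\bigO(L^2\Delta\delta^{-1}\eps^{-3})$ queries suffice for Goldstein stationarity \cite{zhang,davis,cutkosky}. With values, Lin, Zheng and Jordan \cite{lin} obtained the order $d^{3/2}\delta^{-1}\eps^{-4}$, and O-ZD \cite{rando} reaches it with orthogonal directions. Kornowski and Shamir \cite{ks} improved the order to $d\delta^{-1}\eps^{-3}$, also for stochastic objectives. We borrow the ball smoothing identity from \cite{flaxman}, its orthogonal version from \cite{rando}, and the use of spherical concentration from \cite{shamir,rando}. The idea of learning the step direction by online gradient descent \cite{zinkevich} is due to Cutkosky, Mehta and Orabona \cite{cutkosky}. Their analysis, like that of \cite{ks}, needs unbiased gradients of one fixed function. Lemma~\ref{lem:main} and the acceptance test replace this requirement.

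\paragraph*{Comparisons.}
\textbf{Smooth or convex setting:} Bounds for smooth convex objectives appear in \cite{jamieson,saha,richtarik}, and for smooth non-convex ones in \cite{bergou,tang,wang}. Scheinberg and Xiong \cite{scheinberg} dispense with an objective, but their guarantees use convexity and regularity of the preference level sets.

\noindent\textbf{Non-smooth non-convex setting:} Mesh adaptive direct search has asymptotic guarantees of Clarke stationarity \cite{audet}. The closest work to ours is \cite{chayti}, which assumes a known link with an analytic inverse. We compare the bounds in Section~\ref{sec:noisy}. Chen, Scheinberg and Xiong \cite{chen} use noisy comparisons to estimate a fixed multiple of the gradient of a smoothing of a Lipschitz function. In both works the size of a difference is inferred from the noise, and exact comparisons do not carry this information.

\paragraph*{Rank-based methods.}
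Replacing the objective by its quantile under the sampling distribution is the basis of information-geometric optimization \cite{ollivier}. Elongating that distribution along an accumulated direction is reminiscent of the rank-one update of CMA-ES \cite{hansen}. These works give no complexity bound for general Lipschitz objectives.

\section{Main Results}\label{sec:main}
We treat exact comparisons first and noisy ones next. Appendix~\ref{app:proofs} contains the proofs. The notation $\bigO(\cdot)$ hides only numerical constants, and we set $C:=2^{14}$. We did not optimize the constants.

\subsection{Exact Comparison Setting}
\begin{theorem}[Exact comparisons]\label{thm:exact}
Let Assumptions~\ref{asm:lip} and~\ref{asm:exact} hold. Run Algorithm~\ref{alg} with
\[
n=1,\qquad M\ge\theta\sqrt d,\qquad MN\ell\ge 9d/\theta^2,
\]
and suppose that $\nu\le L\theta^3\alpha$. Then
\begin{equation}\label{eq:bound}
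\E[r_\delta(\hat x)]\le 6912\,\frac{\Delta+Lh}{K\delta}+5400\,L\theta .
\end{equation}
\end{theorem}

We now tune the parameters. If $\eps\ge\min\{L,\Delta/\delta\}$, then $x_0$ is already $(\delta,\eps)$-Goldstein stationary (Proposition~\ref{prop:margin}), so this case can be left aside.

\begin{corollary}\label{cor:exact}
Let Assumption~\ref{asm:lip} hold and let $0<\eps\le\min\{L,\Delta/\delta\}$. Set $\theta=\eps/(CL)$ and choose any $\ell\le\min\{d,\sqrt d/\theta^2\}$. Take
\[
K=\Big\lceil\frac{C\Delta}{\delta\eps}\Big\rceil,\qquad M=\lceil\sqrt d\rceil,\qquad N=\Big\lceil\frac{9d}{M\ell\theta^2}\Big\rceil,\qquad n=1 .
\]
If Assumption~\ref{asm:exact} holds with $\nu\le L\theta^3\delta/(8\sqrt d)$, in particular with $\nu=0$, then:
\begin{itemize}
\item[(i)] $\E[r_\delta(\hat x)]\le\eps$, and the number of comparisons is
$\displaystyle\bigO\Big(\frac{d\,L^2\Delta}{\delta\,\eps^3}\Big)$.
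\item[(ii)] The comparisons form $\displaystyle\bigO\Big(\frac d\ell\,\frac{L^2\Delta}{\delta\,\eps^3}\Big)$ sequential batches of size at most $\ell$.
\end{itemize}
\end{corollary}

\paragraph*{Discussion.}
Corollary~\ref{cor:exact} answers the question of the introduction. In each of $d,L,\Delta,\delta,\eps$, the bound has the same order as that of \cite{ks}, although a query returns one bit instead of a real number. The result does not rely on infinitely fine comparisons, since a resolution of order $\delta\eps^3/(L^2\sqrt d)$ is enough. For $\nu=0$, the conditions of Theorem~\ref{thm:exact} do not involve $f$. Hence \eqref{eq:bound} holds, with the same parameters, for every Lipschitz function that is bounded below and consistent with the answers, each with its own $L$ and $\Delta$.

Two values determine a comparison, so lower bounds for values apply to our oracle. Xia and Yuan \cite[Corollary 2.4]{xia} prove that $\Omega(d\Delta/(\delta\eps))$ exact values are necessary when $\Delta\eps\le L^2\delta$, under further conditions on accuracy and dimension. In that regime the factor $d\Delta/\delta$ cannot be avoided. Kornowski \cite{kornowski} proves that zero-respecting first-order methods need $\Omega(L^2\Delta\delta^{-1}\eps^{-3})$ gradients in high dimension, for small $\eps$. This is our number of batches for $\ell=d$, a choice allowed when $d\le(CL/\eps)^4$. His result concerns another class of algorithms, so it serves here only as a benchmark.

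\subsection{Noisy Comparison Setting}\label{sec:noisy}
Under noise, the algorithm needs only a lower bound on the link at a single point.

\begin{theorem}[Noisy comparisons]\label{thm:noisy}
Let Assumptions~\ref{asm:lip} and~\ref{asm:link} hold, and let $0<\gamma\le\varphi(L\theta\alpha)$. Run Algorithm~\ref{alg} with
\[
n\ge\frac{2}{\gamma^2}\log\frac3\theta,\qquad M\ge\theta\sqrt d,\qquad MN\ell\ge\frac{9d}{\theta^2\gamma^2}.
\]
Then \eqref{eq:bound} holds.
\end{theorem}

\begin{corollary}\label{cor:noisy}
Let Assumptions~\ref{asm:lip} and~\ref{asm:link} hold, let $0<\eps\le L$, and set
\[
t_*:=\delta\min\{\eps,\,L/\sqrt d\},\qquad Q:=\frac{L^2(\Delta+L\delta)}{\delta\eps^3}.
\]
With the parameters given in the proof, Algorithm~\ref{alg} achieves $\E[r_\delta(\hat x)]\le\eps$ with the following numbers of comparisons.
\begin{itemize}
\item[(i)] Given $0<\gamma_*\le\varphi(t_*)$, the number is $\bigO(dQ/\gamma_*^2)$.
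\item[(ii)] If answers are flipped independently with probability $p<1/2$, it is $\bigO(dQ/(1-2p)^2)$.
\item[(iii)] Given $\tau,\gamma_0>0$ with $\varphi(\tau)\ge\gamma_0$, it is
\[
\bigO\bigg(\frac{Q}{\gamma_0^2}\Big(d+\frac{d\,\tau^2}{\delta^2\eps^2}+\frac{d^2\tau^2}{L^2\delta^2}\Big)\bigg).
\]
\end{itemize}
\end{corollary}

\paragraph*{Discussion.}
Item (ii) avoids the logarithmic factor that a majority vote on every query would cost. Only the acceptance tests are repeated, and there are few of them.

Item (iii) covers the logistic, probit and cauchit links with temperature at most $\tau$, for which $\gamma_0$ is a numerical constant. When such a link and its temperature $\tau$ are known exactly, the bound of \cite{chayti} is
\[
\bigO\Big(Q\Big(d^2+\frac{d^2\tau^2}{L^2\delta^2}\Big)\Big).
\]
For $\tau\le t_*$, our bound is smaller by a factor $d$. Its order is no larger whenever $d\ge L^2/\eps^2$ or $\tau\le\sqrt d\,\delta\eps$. In the remaining range, of low dimension and high temperature, the bound of \cite{chayti} is the better one. The same paper proves the lower bound $\Omega(d^2\tau^2/(\delta^2\eps^2))$ for large $d$. Thus a term in $d^2\tau^2$ must appear, and our result shows that the temperature-free term $d^2$ need not.

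\section{Conclusion}\label{sec:conclusion}
Goldstein stationary points of Lipschitz functions can be computed from the order of the function values alone, with $\bigO(d\delta^{-1}\eps^{-3})$ comparisons. The proof applies orthogonal finite differences to a rank function and shapes the sampling distribution so that ordinal progress implies actual decrease. O-RD adapts this distribution along one direction only. A natural next step is to analyze methods that adapt a full covariance matrix in the same way.

\begin{thebibliography}{99}\small
\bibitem{audet} C.~Audet and J.~E. Dennis. Mesh adaptive direct search algorithms for constrained optimization. \emph{SIAM J. Optim.}, 17(1), 2006.
\bibitem{bgl} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{bergou} E.~H. Bergou, E.~Gorbunov, and P.~Richt\'arik. Stochastic three points method for unconstrained smooth minimization. \emph{SIAM J. Optim.}, 30(4), 2020.
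\bibitem{chayti} E.~M. Chayti, T.~El Bakkali, and O.~Saadi. Nonsmooth nonconvex optimization from noisy comparisons: unbiased gap estimation and the price of preference feedback. arXiv:2602.05622, 2026.
\bibitem{chen} Q.~Chen, K.~Scheinberg, and Z.~Xiong. First-order information from noisy comparison oracles. arXiv:2611.29941, 2026.
\bibitem{clarke} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. SIAM, 1990.
\bibitem{cutkosky} A.~Cutkosky, H.~Mehta, and F.~Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. In \emph{ICML}, 2023.
\bibitem{davis} D.~Davis, D.~Drusvyatskiy, Y.~T. Lee, S.~Padmanabhan, and G.~Ye. A gradient sampling method with complexity guarantees for Lipschitz functions in high and low dimensions. In \emph{NeurIPS}, 2022.
\bibitem{flaxman} A.~D. Flaxman, A.~T. Kalai, and H.~B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. In \emph{SODA}, 2005.
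\bibitem{goldstein} A.~A. Goldstein. Optimization of Lipschitz continuous functions. \emph{Math. Program.}, 13, 1977.
\bibitem{hansen} N.~Hansen and A.~Ostermeier. Completely derandomized self-adaptation in evolution strategies. \emph{Evol. Comput.}, 9(2), 2001.
\bibitem{jamieson} K.~G. Jamieson, R.~D. Nowak, and B.~Recht. Query complexity of derivative-free optimization. In \emph{NeurIPS}, 2012.
\bibitem{kornowski} G.~Kornowski. The complexity of finding stationary points in nonsmooth nonconvex optimization. arXiv:2609.17780, 2026.
\bibitem{ks} G.~Kornowski and O.~Shamir. An algorithm with optimal dimension-dependence for zero-order nonsmooth nonconvex stochastic optimization. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem{lin} T.~Lin, Z.~Zheng, and M.~I. Jordan. Gradient-free methods for deterministic and stochastic nonsmooth nonconvex optimization. In \emph{NeurIPS}, 2022.
\bibitem{ollivier} Y.~Ollivier, L.~Arnold, A.~Auger, and N.~Hansen. Information-geometric optimization algorithms: a unifying picture via invariance principles. \emph{J. Mach. Learn. Res.}, 18, 2017.
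\bibitem{rando} M.~Rando, C.~Molinari, S.~Villa, and L.~Rosasco. An optimal structured zeroth-order algorithm for non-smooth optimization. arXiv:2305.16024, 2023.
\bibitem{richtarik} P.~Richt\'arik and A.~Mahran. Near-optimal smooth convex optimization with a comparison oracle. arXiv:2611.29533, 2026.
\bibitem{saha} A.~Saha, T.~Koren, and Y.~Mansour. Dueling convex optimization. In \emph{ICML}, 2021.
\bibitem{scheinberg} K.~Scheinberg and Z.~Xiong. Function-free optimization via comparison oracles. arXiv:2604.26867, 2026.
\bibitem{shamir} O.~Shamir. An optimal algorithm for bandit and zero-order convex optimization with two-point feedback. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem{tang} Z.~Tang, D.~Rybin, and T.-H. Chang. Zeroth-order optimization meets human feedback: provable learning via ranking oracles. In \emph{ICLR}, 2024.
\bibitem{wang} H.~Wang, C.~Zhang, X.~Tao, Y.~Zhang, and T.~Li. Finding stationary points by comparisons. arXiv:2606.27082, 2026.
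\bibitem{xia} Y.~Xia and X.-T. Yuan. On global joint lower bounds in zeroth-order nonconvex optimization. arXiv:2610.19652, 2026.
\bibitem{zhang} J.~Zhang, H.~Lin, S.~Jegelka, S.~Sra, and A.~Jadbabaie. Complexity of finding stationary points of nonconvex nonsmooth functions. In \emph{ICML}, 2020.
\bibitem{zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Auxiliary Results}
\paragraph*{Notation.}
Throughout the appendices $h=\theta\alpha\sqrt d$, and we put $\sigma:=h/\sqrt d=\theta\alpha$. The variables $s,s',u,u',G$ are those of Section~\ref{sec:setting}, and $\omega$ is uniform on $\SX^{d-1}$. The first two propositions are standard.

\begin{proposition}[Descent direction]\label{prop:margin}
Let Assumption~\ref{asm:lip} hold.
\begin{itemize}
\item[(i)] If $r:=r_R(x)>0$, there is $w\in\SX^{d-1}$ satisfying \eqref{eq:margin}.
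\item[(ii)] If \eqref{eq:margin} holds, $t\ge0$, and both $a$ and $a+tw$ lie in $x+R\BX^d$, then $f(a+tw)-f(a)\ge rt$.
\item[(iii)] $r_\delta(x_0)\le\min\{L,\Delta/\delta\}$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: The set $\partial_Rf(x)$ is compact and convex. Its element $\xi^*$ of minimal norm satisfies $\ip{\xi}{\xi^*}\ge\|\xi^*\|^2$ for every $\xi$ in the set. Take $w=\xi^*/r$.

$(ii)$: By Lebourg's mean value theorem \cite[Theorem 2.3.7]{clarke}, $f(a+tw)-f(a)=t\ip{\xi}{w}$ for a Clarke subgradient $\xi$ at some point of the segment $[a,a+tw]$.

$(iii)$: Clarke subgradients have norm at most $L$. If $r_\delta(x_0)>0$, then (i) and (ii) give $\delta\,r_\delta(x_0)\le f(x_0)-f(x_0-\delta w)\le\Delta$.
\end{proof}

\begin{proposition}[Smoothing properties]\label{prop:smooth}
\leavevmode
\begin{itemize}
\item[(i)] If $F:\R^d\to\R$ is continuous, then $F_h$ is continuously differentiable and, for every $i$ and $x$,
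\[
\nabla F_h(x)=\frac dh\,\E[F(x+hGe_i)\,Ge_i].
\]
\item[(ii)] Under Assumption~\ref{asm:lip}, $\Var[f(x+hu)]\le L^2\sigma^2$ and $\inf f\le f_h(x)\le f(x)+Lh$ for every $x$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: This is the identity of \cite{flaxman} and \cite[Lemma 1 and Remark 1]{rando}. The vector $Ge_i$ is uniform on $\SX^{d-1}$, so for $F\in C^1$ the formula is the divergence theorem. A continuous $F$ is a locally uniform limit of smooth functions. Their ball averages and the corresponding right-hand sides converge locally uniformly, which gives the general case.

$(ii)$: The first $d$ coordinates of a uniform point of $\SX^{d+1}\subset\R^{d+2}$ are uniform on $\BX^d$. Hence $f(x+hu)$ has the law of an $Lh$-Lipschitz function of that point. The Poincar\'e inequality on the sphere \cite{bgl} states that a $\Lambda$-Lipschitz function on $\SX^{m}$ has variance at most $\Lambda^2/m$. This yields the bound $L^2h^2/(d+1)\le L^2\sigma^2$. The bounds on $f_h$ follow from its definition.
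\end{proof}

\begin{lemma}[Near ties]\label{lem:ties}
Let Assumption~\ref{asm:lip} hold, let $v\in\BX^d$, and suppose \eqref{eq:margin} with $r>0$ and $R>\alpha+h$. Then the pivot $y$ in \eqref{eq:g} satisfies
\[
(\forall t\in\R)(\forall\nu\ge0)\qquad\PP(|f(y)-t|\le\nu)\le\frac{2\nu}{r\sigma}.
\]
In particular, the law of $f(y)$ has no atoms.
\end{lemma}
\begin{proof}
Given $s$, the pivot is uniform on a ball of radius $h$ contained in $x+R\BX^d$. By Proposition~\ref{prop:margin}(ii), each chord of this ball parallel to $w$ meets $\{|f-t|\le\nu\}$ in a set of length at most $2\nu/r$. Let $V_d$ be the volume of $\BX^d$, with $V_0=1$. By Fubini's theorem, the probability is at most $2\nu V_{d-1}/(rhV_d)$. Finally, log-convexity of $\Gamma$ gives
\[
\frac{V_{d-1}}{V_d}=\frac{\Gamma(\frac d2+1)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\le\sqrt{\frac{d+1}{2\pi}}\le\sqrt d.\qedhere
\]
\end{proof}

The next lemma says that a concentrated random variable has a steep rank function.

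\begin{lemma}[Collisions]\label{lem:collision}
Let $\varphi$ be as in Assumption~\ref{asm:link}. Let $Z,Z'$ be i.i.d.\ real random variables with $\PP(|Z-t_0|<b)\ge q$ for some $t_0\in\R$, $b>0$ and $q\ge0$. Then, for every $t\in(0,b]$,
\[
\E[\varphi(Z-Z'+t)-\varphi(Z-Z'-t)]\ge\frac{q^2\varphi(b)}{2b}\,t .
\]
\end{lemma}
\begin{proof}
Let $\beta\in(0,2b]$. Split $[t_0-b,t_0+b)$ into $J=\lceil2b/\beta\rceil\le4b/\beta$ half-open intervals $I_1,\dots,I_J$ of length at most $\beta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:coll}
\PP(|Z-Z'|<\beta)\ge\sum_{j=1}^J\PP(Z\in I_j)^2\ge\frac{q^2}{J}\ge\frac{q^2\beta}{4b}.
\end{equation}
The resulting bound is trivially true for $\beta=0$ as well.

Put $\kappa(a):=\varphi(a+t)-\varphi(a-t)$. This function is non-negative and even. On $[-t,t]$ it equals $\varphi(t+a)+\varphi(t-a)$, which is concave and even, so $\kappa$ is non-increasing on $[0,t]$. It is also non-increasing on $[t,\infty)$, because a concave function has non-increasing increments.

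For $\lambda>0$, let $\beta(\lambda)$ be the length of $\{a\in[0,2b]:\kappa(a)>\lambda\}$. By the above, $|a|<\beta(\lambda)$ implies $\kappa(a)>\lambda$. Therefore, by \eqref{eq:coll},
\[
\E[\kappa(Z-Z')]=\int_0^\infty\PP(\kappa(Z-Z')>\lambda)\,d\lambda
\ge\frac{q^2}{4b}\int_0^\infty\beta(\lambda)\,d\lambda=\frac{q^2}{4b}\int_0^{2b}\kappa(a)\,da .
\]
Since $\varphi$ is odd and non-decreasing, and $2b-t\ge b$,
\[
\int_0^{2b}\kappa(a)\,da=\int_{2b-t}^{2b+t}\varphi(a)\,da-\int_{-t}^{t}\varphi(a)\,da\ge2t\varphi(b).\qedhere
\]
\end{proof}

\subsection{Ordinal Smoothing Lemma}\label{app:smoothing}
\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $Y:=f(y)$. Define the rank function and its smoothing by
\[
\psi(t):=\E[\varphi(t-Y)],\qquad\Psi:=(\psi\circ f)_h .
\]
The function $\psi$ is non-decreasing and $|\psi|\le1$. It is continuous by dominated convergence, because $\varphi$ has at most countably many discontinuities and $Y$ has no atoms (Lemma~\ref{lem:ties}). By Proposition~\ref{prop:smooth}(i), $\Psi$ is continuously differentiable and $\|\nabla\Psi\|\le d/h$.

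The pivot is independent of $(s',G)$, so $\E[c(z+hGe_i,y)\mid s',G]=\psi(f(z+hGe_i))$. Applying Proposition~\ref{prop:smooth}(i) to each of the $\ell$ terms in \eqref{eq:g}, we get
\begin{equation}\label{eq:mean}
\E[g]=\sigma\,\E[\nabla\Psi(z)].
\end{equation}

$(i)$: Let $H(a):=\Psi(x-\alpha av)$, so that $H'(s')=-\alpha\ip{\nabla\Psi(z)}{v}$. By \eqref{eq:mean}, the identity $\sigma/\alpha=\theta$ and an integration by parts,
\[
\ip{\E[g]}{v}=-\theta\int_0^12(1-a)H'(a)\,da=2\theta\Big(H(0)-\int_0^1H(a)\,da\Big).
\]
We have $H(0)=\E[\varphi(f(x+hu')-Y)]=\E[\varphi(D)]$. If $Y'$ is an independent copy of $Y$, then $\int_0^1H=\E[\varphi(Y'-Y)]$. This vanishes because $\varphi$ is odd.

$(ii)$: Let $\pi:=\PP(|D|<b)$. Since $D=f(x+hu')-Y$ is a difference of independent variables, there is $t_0\in\R$ with $\PP(|Y-t_0|<b)\ge\pi$. For $a\in[0,1]$, set
\[
\mu(a):=\PP\big(|f(x-\alpha av+hu)-t_0|<b\big)\in[0,1],
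\]
so that $\int_0^1\mu\ge\pi$. Let $Z:=f(z+hu')$, which is independent of $Y$. Since $1-a\ge\int_a^1\mu$,
\begin{equation}\label{eq:mass}
\PP(|Z-t_0|<b)=\int_0^12(1-a)\mu(a)\,da\ge2\int_0^1\mu(a)\int_a^1\mu(a')\,da'\,da=\Big(\int_0^1\mu\Big)^2\ge\pi^2 .
\end{equation}
Take $0<t\le\min\{b,\,r(R-\alpha-h)\}$. The points $z+hu'\pm(t/r)w$ lie in $x+R\BX^d$, so Proposition~\ref{prop:margin}(ii) gives
\[
f(z+hu'+(t/r)w)\ge Z+t,\qquad f(z+hu'-(t/r)w)\le Z-t .
\]
Let $Z'$ be an independent copy of $Z$. Then
\begin{align*}
\E\big[\Psi(z+(t/r)w)-\Psi(z-(t/r)w)\big]
&\ge\E[\varphi(Z-Y+t)-\varphi(Z-Y-t)]\\
&\ge\tfrac12\,\E[\varphi(Z-Z'+t)-\varphi(Z-Z'-t)]\\
&\ge\frac{\pi^4\varphi(b)}{4b}\,t .
\end{align*}
The first inequality uses the monotonicity of $\psi$. For the second, the integrand is non-negative, and the law of $Y$ is at least one half of the law of $Z'$ as a measure, because the density of $s'$ is at most twice that of $s$. The third is Lemma~\ref{lem:collision} together with \eqref{eq:mass}.

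Divide by $2t/r$ and let $t\to0$. Since $\nabla\Psi$ is bounded, dominated convergence gives $\E[\ip{\nabla\Psi(z)}{w}]\ge r\pi^4\varphi(b)/(8b)$. By \eqref{eq:mean} and $\sigma=\theta\alpha$, this proves (ii).

$(iii)$: For every $t\in\R$,
\[
\varphi(t)\le\varphi(b)\Big(-1+2\cdot\ind_{\{|t|<b\}}+\frac{2t_+}{b}\Big).
\]
For $t<b$ this holds because $\varphi$ is odd and non-decreasing. For $t\ge b$, concavity and $\varphi(0)=0$ give $\varphi(t)\le\varphi(b)t/b\le\varphi(b)(2t/b-1)$. Insert $t=D$ and take expectations. Using (i), (ii) and $\alpha r/(8b)=27$, we obtain
\[
\ip{\E[g]}{w-v}\ge\theta\varphi(b)\Big(27\pi^4+2-4\pi-\frac{4P(x,v)}{b}\Big),
\]
where still $\pi=\PP(|D|<b)$. By the arithmetic--geometric mean inequality, $27\pi^4+\frac13+\frac13+\frac13\ge4\pi$, and (iii) follows.
\end{proof}

For the oracle of Assumption~\ref{asm:exact}, the arbitrary answers add a small error.

\begin{lemma}[Finite resolution]\label{lem:resolution}
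In the setting of Lemma~\ref{lem:main}, replace Assumption~\ref{asm:link} by Assumption~\ref{asm:exact}. Then, for $b=\alpha r/216$,
\[
\ip{\E[g]}{w-v}\ge\theta\Big(1-\frac{4P(x,v)}{b}\Big)-\frac{8\nu}{r\sigma}.
\]
\end{lemma}
\begin{proof}
Let $g^\circ$ be defined by \eqref{eq:g} with the same samples, but with correct answers and fair coin flips at exact ties. Lemma~\ref{lem:main}(iii) applies to $g^\circ$ with $\varphi=\sign$. Moreover,
\[
|\ip{g-g^\circ}{w-v}|\le\frac{2\sqrt d}{\ell}\sum_{i=1}^\ell\ind_{\{|f(y)-f(z+hGe_i)|\le\nu\}}\,|\ip{Ge_i}{w-v}| .
\]
Given $(s',G)$, each indicator has mean at most $2\nu/(r\sigma)$ by Lemma~\ref{lem:ties}. Also $\E|\ip{\omega}{w-v}|\le\|w-v\|/\sqrt d\le2/\sqrt d$. Hence the right-hand side has mean at most $8\nu/(r\sigma)$.
\end{proof}

\subsection{Function Value Decrease}
The last two lemmas treat both oracles at once. Under the hypotheses of Theorem~\ref{thm:exact} we set $\varphi=\sign$ and $\gamma=1$.

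\begin{lemma}[Function value decrease: one trial step]\label{lem:trial}
Assume the hypotheses of Theorem~\ref{thm:exact} or those of Theorem~\ref{thm:noisy}. Let $x^+$ be the result of a trial step of Algorithm~\ref{alg} from $x$ with direction $\bar v\in\BX^d$. Conditionally on the past, including $x$ and $\bar v$,
\[
\E[f_h(x)-f_h(x^+)]\ge P(x,\bar v)-3L\sigma .
\]
\end{lemma}
\begin{proof}
The values at the queried pair differ by $D=D(x,\bar v)$. Let $A$ be the event that the step is accepted, and put
\[
\bar D:=\E[D\mid s]=f_h(x)-f_h(x-\alpha s\bar v),\qquad
W:=(\{D>0\}\setminus A)\cup(\{D<0\}\cap A).
\]
Thus $W$ is the event of a wrong decision, and
\begin{equation}\label{eq:split}
f_h(x)-f_h(x^+)=\bar D\,\ind_A=D_+-|D|\ind_W-(D-\bar D)\ind_A .
\end{equation}
Since $u$ and $u'$ are independent, Proposition~\ref{prop:smooth}(ii) gives $\E|D-\bar D|\le\sqrt2L\sigma$. As $D-\bar D$ is centered,
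\[
\E[(D-\bar D)\ind_A]\le\E[(D-\bar D)_+]=\tfrac12\E|D-\bar D|\le L\sigma .
\]
By \eqref{eq:split}, it remains to show that $\E[|D|\ind_W]\le2L\sigma$.

In the setting of Theorem~\ref{thm:exact}, the event $W$ implies $|D|\le\nu\le L\theta^3\alpha\le L\sigma$, and we are done.

In the setting of Theorem~\ref{thm:noisy}, given $(s,u,u')$, the $n$ answers are independent signs with mean $\varphi(D)$. By Hoeffding's inequality, $W$ has conditional probability at most $\exp(-n\varphi(|D|)^2/2)$. When $|D|\ge L\sigma$, this is at most $\exp(-n\gamma^2/2)\le\theta/3$. Furthermore $\E|D|\le L\alpha+\sqrt2L\sigma\le3L\alpha$. Hence
\[
\E[|D|\ind_W]\le L\sigma+\frac\theta3\,\E|D|\le2L\sigma.\qedhere
\]
\end{proof}

\begin{lemma}[Function value decrease: one epoch]\label{lem:epoch}
Assume the hypotheses of Theorem~\ref{thm:exact} or those of Theorem~\ref{thm:noisy}. Let $\E_k$ denote expectation conditional on the history before epoch $k$. Then
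\[
\E_k[f_h(x_k)-f_h(x_{k+1})]\ge\frac{\delta}{6912}\big(r_\delta(x_k)-5400\,L\theta\big).
\]
\end{lemma}
\begin{proof}
Let $r:=r_\delta(x_k)$ and $T:=MN$. For $m=1,\dots,T$, let $x^{(m)}$ be the point at which $g_m$ is computed, and put
\[
\bar P:=\frac1T\sum_{m=1}^T\E_k[P(x^{(m)},v_m)]\ge0 .
\]
The point $x$ stays fixed during the $N$ updates that precede a trial step, and $\bar v$ is uniform among the $N$ corresponding directions. Sum Lemma~\ref{lem:trial} over the $M$ trial steps and use $M\alpha=\delta/4$. This gives
\begin{equation}\label{eq:epoch}
\E_k[f_h(x_k)-f_h(x_{k+1})]\ge M(\bar P-3L\sigma)=\frac\delta4\Big(\frac{\bar P}{\alpha}-3L\theta\Big).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\frac{\bar P}{\alpha}\ge\frac{r-216L\theta}{1728}.
\end{equation}
Since $216+3\cdot1728=5400$ and $4\cdot1728=6912$, the lemma follows from \eqref{eq:epoch} and \eqref{eq:claim}.

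The claim is trivial if $r<216L\theta$, so assume $r\ge216L\theta$. By Proposition~\ref{prop:margin}(i), there is a unit vector $w$, determined by $x_k$, with $\ip{\xi}{w}\ge r$ on $\partial_\delta f(x_k)$. Each trial step has length at most $\alpha$, so $\|x^{(m)}-x_k\|\le\delta/4$. The condition $M\ge\theta\sqrt d$ gives $h\le\delta/4$, and $\alpha\le\delta/4$. Thus \eqref{eq:margin} holds at every $x^{(m)}$, with the same $w$ and $r$, and with $R=3\delta/4>\alpha+h$.

Let $b=\alpha r/216$. Then $b\ge L\theta\alpha$, so $\varphi(b)\ge\gamma$. In the setting of Theorem~\ref{thm:exact} we also have
\[
\frac{8\nu}{r\sigma}\le\frac{8L\theta^2}{r}\le\frac{\theta}{27}=\frac{\theta\varphi(b)}{27}.
\]
Apply Lemma~\ref{lem:resolution} (exact case) or Lemma~\ref{lem:main}(iii) (noisy case) conditionally on the history before each update, and average over $m$. In both cases,
\begin{equation}\label{eq:lower}
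\frac1T\sum_{m=1}^T\E_k\ip{g_m}{w-v_m}\ge\theta\varphi(b)\Big(\frac{26}{27}-\frac{4\bar P}{b}\Big).
\end{equation}
On the other hand, the projection onto $\BX^d$ does not increase the distance to $w$. By \eqref{eq:norm},
\[
\|v_{m+1}-w\|^2\le\|v_m-w\|^2-2\eta\ip{g_m}{w-v_m}+\eta^2d/\ell .
\]
Sum over $m$, and use $v_1=0$, $\eta=\sqrt{\ell/(dT)}$ and $T\ell\ge9d/(\theta\gamma)^2$. For every realization,
\begin{equation}\label{eq:upper}
\frac1T\sum_{m=1}^T\ip{g_m}{w-v_m}\le\frac{1}{2\eta T}+\frac{\eta d}{2\ell}=\sqrt{\frac{d}{\ell T}}\le\frac{\theta\gamma}{3}\le\frac{\theta\varphi(b)}{3}.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} yields $4\bar P/b\ge\frac{26}{27}-\frac13\ge\frac12$. Hence $\bar P\ge b/8=\alpha r/1728$, which proves \eqref{eq:claim}.
\end{proof}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{Proof of Theorems~\ref{thm:exact} and~\ref{thm:noisy}}
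Take expectations in Lemma~\ref{lem:epoch} and sum over $k=0,\dots,K-1$. By Proposition~\ref{prop:smooth}(ii),
\[
\frac{\delta}{6912}\sum_{k=0}^{K-1}\big(\E[r_\delta(x_k)]-5400L\theta\big)\le f_h(x_0)-\E[f_h(x_K)]\le\Delta+Lh .
\]
Since $\E[r_\delta(\hat x)]=K^{-1}\sum_{k=0}^{K-1}\E[r_\delta(x_k)]$, this is \eqref{eq:bound}.\qed

\subsection{Proof of Corollary~\ref{cor:exact}}
We have $\sqrt d\le M\le2\sqrt d$. Hence $\alpha\ge\delta/(8\sqrt d)$, so $\nu\le L\theta^3\alpha$. The other hypotheses of Theorem~\ref{thm:exact} hold by the choice of $M$, $N$ and $n$. Moreover $h\le\theta\delta/4$, and \eqref{eq:bound} gives
\[
\E[r_\delta(\hat x)]\le\frac{6912\,\Delta}{K\delta}+(1728+5400)L\theta\le\frac{6912+7128}{C}\,\eps\le\eps .
\]
Since $\ell\le\sqrt d/\theta^2$, we have $2M\le4\sqrt d\le4d/(\ell\theta^2)$. The number of batches in one epoch is therefore
\[
M(N+1)\le\frac{9d}{\ell\theta^2}+2M\le\frac{13\,d}{\ell\theta^2}.
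\]
Each batch contains at most $\ell$ comparisons. Finally, $K\le2C\Delta/(\delta\eps)$ because $\Delta\ge\delta\eps$. Both items follow.\qed

\subsection{Proof of Corollary~\ref{cor:noisy}}
$(i)$: Set $\theta=\eps/(CL)$ and $\gamma=\gamma_*/(8C)$, and choose any $\ell\le\min\{d,\sqrt d/\theta^2\}$. Take
\[
K=\Big\lceil\frac{C(\Delta+L\delta)}{\delta\eps}\Big\rceil,\qquad M=\lceil\theta\sqrt d\rceil,\qquad N=\Big\lceil\frac{9d}{M\ell\theta^2\gamma^2}\Big\rceil,\qquad n=\Big\lceil\frac2{\gamma^2}\log\frac3\theta\Big\rceil .
\]
Since $M\le2\max\{1,\theta\sqrt d\}$,
\[
L\theta\alpha=\frac{L\theta\delta}{4M}\ge\frac\delta8\min\Big\{\frac\eps C,\frac L{\sqrt d}\Big\}\ge\frac{t_*}{8C}.
\]
By monotonicity and concavity, $\varphi(L\theta\alpha)\ge\varphi(t_*)/(8C)\ge\gamma$. So Theorem~\ref{thm:noisy} applies. As $h\le\delta/4$, it gives $\E[r_\delta(\hat x)]\le(6912+5400)\eps/C\le\eps$.

To count the comparisons, note that $M\le2\sqrt d$ and $n\le3\gamma^{-2}\log(3/\theta)\le9/(\gamma^2\theta)$. One epoch thus uses
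\[
M(N\ell+n)\le\frac{9d}{\theta^2\gamma^2}+M\ell+Mn\le\frac{(9+2+18)\,d}{\theta^2\gamma^2}
\]
comparisons. Since $\eps\le L$, we have $K\le2C(\Delta+L\delta)/(\delta\eps)$, and the total is $\bigO(dQ/\gamma_*^2)$.

$(ii)$: Here $\varphi=(1-2p)\sign$. Apply (i) with $\gamma_*=1-2p$.

$(iii)$: Monotonicity and concavity give $\varphi(t_*)\ge\gamma_*:=\gamma_0\min\{1,t_*/\tau\}$. Apply (i) and use
\[
\frac1{\gamma_*^2}\le\frac1{\gamma_0^2}\Big(1+\frac{\tau^2}{\delta^2\eps^2}+\frac{d\,\tau^2}{L^2\delta^2}\Big).\qquad\qed
\]

\section{Limitations}
The results concern the order of the oracle complexity. The constants are large and no experiments were run, so we make no claim about practical performance. We do not prove a lower bound that matches Corollary~\ref{cor:exact} in all parameters simultaneously, and we do not exclude a better dependence on $\eps$ when $d$ is small compared with $L/\eps$. The guarantee holds in expectation for a randomly chosen iterate. It comes with no certificate, since exact comparisons cannot distinguish $f$ from its positive multiples. Lastly, the noise model excludes links that are not concave on $[0,\infty)$, and it does not cover comparisons between sampled losses of a stochastic objective.

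\end{document}
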